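# Lorenz attractors and Stern–Brocot ordering for jump-induced mixed-mode oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the singular limit, a three-dimensional slow-fast system with jump-induced mixed-mode oscillations (MMOs) is described by a discontinuous interval map. For positive values of the singular perturbation parameter $\epsilon$, canards fill the discontinuity. We give an open condition on the singular canard under which the whole flow, canards included, reduces exactly to a one-dimensional Lorenz map for every small $\epsilon$. In the injective case, all signatures follow the Stern–Brocot tree, to infinite depth at fixed $\epsilon$. In the expanding case, the flow has a singular-hyperbolic Lorenz attractor, so that its chaos is robust; generically, its statistics converge to those of the singular map. By contrast, one turning point along the canard produces stable MMOs in every parameter interval. Finally, we realise both behaviours by polynomial systems with a prescribed piecewise affine map.

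## 1. Introduction

Relaxation oscillations in systems with one fast and two slow variables are usually studied through a one-dimensional map. In the singular limit, orbits alternate between drift on the critical manifold and jumps from its fold curves, and the return map collapses to a map of an interval. That map is often discontinuous, as neighbouring orbits may be sent to different sheets. Its itineraries are then the signatures of mixed-mode oscillations (MMOs), that is, the sequences of large-amplitude and small-amplitude oscillations (LAOs and SAOs); see [7] for a review.

Discontinuous maps with two increasing branches are well understood. If such a map is injective, its itineraries are ordered by the Stern–Brocot tree [11, 18, 25]. If it is expanding, it is chaotic for all nearby parameters, with no periodic windows; this is known as robust chaos [5]. Neither conclusion passes automatically to the differential equation. For $\epsilon>0$, the discontinuity is filled by canards, which follow a repelling slow manifold and which may fold the return map.

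Szmolyan and Wechselberger [27] analysed return maps in the absence of canards. Patsios, Huzak, Popović, and De Maesschalck [24] introduced a jump mechanism for MMOs whose singular limit is a piecewise affine map (PAM). They proved that a stable periodic orbit of the PAM which avoids the discontinuity persists, for $\epsilon$ below a threshold that depends on the orbit. They left open the dynamics near the discontinuity, and asked whether signatures follow the Stern–Brocot pattern observed in [10].

Rigorous results on chaos in this class of systems are mainly of two kinds. Levi [22] and Haiduc [14] found horseshoes in forced van der Pol equations; these are robust, but not attracting. Guckenheimer, Wechselberger, and Young [12] obtained Hénon-like attractors for parameter sets of positive measure; these attract, but are not robust. Deng [6] used singular perturbations to design systems with attractors of Lorenz type. We are not aware of an earlier proof of robust chaos, valid for all small $\epsilon$, in which canards generate the discontinuity.

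Here, we show that the fate of the one-dimensional description depends on data which the singular map does not contain, namely on the reduced flow on the repelling sheet. Suppose that the singular canard ends at a node, and that the outcome of a jump from it depends monotonically on the point of departure. Then the flow is a geometric Lorenz flow in the sense of [1, 13], and has an exact one-dimensional quotient (Theorem 3.1). This yields the full Stern–Brocot ordering (Theorem 3.2), as well as robust chaos with the predicted statistics (Theorem 3.3). If monotonicity fails at a turning point, periodic windows appear throughout parameter space (Theorem 3.4). The same PAM can belong to systems of either type (Theorem 3.5).

The main observation is that the variational equation is cooperative near the point where canards are born. This controls all orbits there at once, without a blow-up.

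The paper is organised as follows. Section 2 contains our assumptions, and Section 3 our results. In Section 4, we estimate the return map. The theorems are proved in Section 5 and applied to two examples in Section 6. We end with some open questions.

## 2. Slow-fast model and assumptions

We consider $C^\infty$-smooth systems
$$
\epsilon\dot x=y-F(x,z)=:f(x,u),\qquad \dot u=g(x,u),\tag{2.1}
$$
where $u=(y,z)$ and $g=(g_1,g_2)$. The system may depend smoothly on a parameter $\mu\in[\mu_1,\mu_2]$. In that case, the assumptions are imposed for all $\mu$, and all estimates are uniform in $\mu$. The reduced flow is given by $\dot u=g$ on the critical manifold $\mathcal S=\{f=0\}$. The first four assumptions describe the geometry of [24].

**Assumption 1 (Critical manifold).** For $z$ in an open interval containing all orbits considered below, $F(\cdot,z)$ tends to $\pm\infty$ as $x\to\pm\infty$ and has exactly four critical points $x_1<x_2<x_3<x_4$, all non-degenerate. Their heights $\phi_i(z)=F(x_i(z),z)$ satisfy $\phi_1>\phi_3>\max(\phi_2,\phi_4)$.

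Thus, from left to right,
$$
\mathcal S=\mathcal S_{a_1}\cup L_1\cup\mathcal S_{r_1}\cup L_2\cup\mathcal S_{a_2}\cup L_3\cup\mathcal S_{r_2}\cup L_4\cup\mathcal S_{a_3},
$$
with attracting sheets $\mathcal S_{a_i}$, repelling sheets $\mathcal S_{r_i}$, and fold curves $L_i$.

**Assumption 2 (Normal switching).** We have $f_ug>0$ on $L_1$, $L_2$, and $L_3$, and $f_ug<0$ on $L_4$.

Hence the reduced flow points towards $L_1$, $L_3$, and $L_4$, and away from $L_2$.

**Assumption 3 (Breaking mechanism).** On a compact interval $I$ with $0$ in its interior, $\phi_4-\phi_2$ has the sign of $z$, with a simple zero at $z=0$.

Replacing $y$ by $y-\phi_4(z)$, we arrange that $\phi_4\equiv0$, so that $\phi_2'(0)<0$. The jump from $L_4$ at $u=(0,z)$ lands at a point $\omega(z)$. For $z<0$, that point lies on $\mathcal S_{a_1}$ and starts an LAO. For $z>0$, it lies on $\mathcal S_{a_2}$ and starts an SAO. For $z=0$, the fast fibre touches $L_2$ at a point $q$.

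We say that a point $a$ of $\mathcal S_{a_1}$, or of $\mathcal S_{a_2}\cup L_2$, *returns regularly* if the following hold. Its reduced orbit reaches $L_1$ or $L_3$, respectively. After the jump to $\mathcal S_{a_3}$, it reaches $L_4$ at a $z$-value $\mathcal Z(a)$ in the interior of $I$. Finally, the factor $\chi$ in
$$
d\mathcal Z=\chi\,\det(g,du)\tag{2.2}
$$
is positive at $a$.

The form (2.2) holds because $\mathcal Z$ is a first integral of the reduced flow. Positivity of $\chi$ means that the landing on $\mathcal S_{a_3}$ is transverse and that orientation is preserved. Along reduced orbits, $\dot\chi/\chi$ is minus the divergence of the reduced field. In the coordinates $(x,z)$, that equation and the reduced flow both become smooth after multiplication by $F_x$. Hence $\chi$ extends smoothly to $L_2$ in these coordinates.

**Assumption 4 (Regular return).** For $z\in I$, including the one-sided limits at $0$, the point $\omega(z)$ returns regularly and $g_1(\omega(z))>0$.

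The *singular map* is $T=\mathcal Z\circ\omega$, with branches $T_-$ for $z\le0$ and $T_+$ for $z\ge0$. By (2.2), $T'=\chi g_1>0$. The function $T_-'$ is smooth, while $T_+'$ is smooth in $\sqrt z$.

The *singular canard* is the reduced orbit $a_0(s)$, $s\ge0$, on $\mathcal S_{r_1}$ with $a_0(0)=q$. Let $\tau(s)=g/|g|$ along it. While the canard satisfies $y<\phi_3(z)$, there are points $a_-(s)\in\mathcal S_{a_1}$ and $a_+(s)\in\mathcal S_{a_2}\cup L_2$ with the same $u$-coordinate. If they return regularly, we define the *exit functions* $K_\pm(s)=\mathcal Z(a_\pm(s))$. These satisfy
$$
K_\pm(0)=T_\pm(0),\qquad K_\pm'=\chi(a_\pm)\det\big(g(a_\pm),g(a_0)\big).\tag{2.3}
$$

**Assumption 5 (Terminal node).** The canard converges to a point $p=a_0(\infty)\in\mathcal S_{r_1}$ which is a stable node of the reduced flow with distinct eigenvalues. It does not lie in the strong stable manifold of $p$. For all $s\in[0,\infty]$, the points $a_\pm(s)$ are defined and return regularly.

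In particular, $\tau(\infty)$ exists and is a weak eigenvector. We put $k_\pm=K_\pm(\infty)$.

**Assumption 6 (Monotone canards).** We have
$$
\det\big(g(a_-),\tau\big)>0\ \text{ on }[0,\infty],\qquad \det\big(g(a_+),\tau\big)<0\ \text{ on }(0,\infty],
$$
and $\det(g,g_x)>0$ at $q$.

Thus $K_-$ increases and $K_+$ decreases. The condition at $q$ is the infinitesimal form of the second inequality at $s=0$. All six assumptions are open.

The family in [24] has $g_2=\delta G+zH$, with $\delta>0$ small. We always regard it in the variable $Z=z/\delta$, for which
$$
\dot Z=G+ZH.\tag{2.4}
$$
As $\delta\to0$, the reduced flow converges smoothly to one that is affine in $Z$. By (2.2), both branches of $T$ converge in $C^1$ to those of the associated PAM,
$$
M(Z)=\begin{cases}a_{11}Z+a_{12}&\text{for }Z<0,\\ a_{21}Z+a_{22}&\text{for }Z>0.\end{cases}
$$

## 3. Statement of results

Let $\Delta$ be the part of the surface $x=x_3(z)$ near $y=0$, with coordinates $(y,z)$. It is crossed by the jumps from $L_4$. Let $\Pi$ be the first return map of (2.1) to the rectangle $R=[-r_0,r_0]\times I\subset\Delta$.

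**Theorem 3.1 (Exact reduction).** *Under Assumptions 1–6, there are $r_0,c>0$ such that the following hold for all small $\epsilon>0$.*

1. *The points of $R$ that converge to $p$ without returning form a smooth graph $\Gamma=\{z=\gamma(y)\}$. Points in the part $R_-$ to its left return to $R$ after an LAO, and points in the part $R_+$ to its right return after an SAO.*
2. *There is a continuous map $\pi:R\to\mathbb R$ with $\pi(0,z)=z$, each of whose fibres lies on a Lipschitz graph over $y$. One fibre is $\Gamma$, and $\Pi$ contracts all others by a factor $e^{-c/\epsilon}$. Moreover,*
$$\pi\circ\Pi=T_\epsilon\circ\pi,$$
*where $T_\epsilon$ is continuous and strictly increasing on either side of $z_\epsilon=\gamma(0)$.*
3. *As $\epsilon\to0$, we have $z_\epsilon\to0$ and $T_\epsilon\to T$ locally uniformly on $I\setminus\{0\}$. The limits of $T_\epsilon$ at $z_\epsilon$ from the left and from the right tend to $k_-$ and $k_+$, respectively.*

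The signatures of all orbits are therefore itineraries of $T_\epsilon$, and periodic MMOs correspond bijectively to its periodic orbits.

The *Christoffel word* of a reduced fraction $\varrho=s/n$ is the word of length $n$ whose $j$-th letter is an SAO exactly when $\lfloor j\varrho\rfloor>\lfloor(j-1)\varrho\rfloor$. These words are generated by concatenation along the Stern–Brocot tree. Their analogues for irrational $\varrho$, with arbitrary phase, are the *Sturmian* sequences.

**Theorem 3.2 (Stern–Brocot ordering).** *In addition to Assumptions 1–6, suppose that $T_-(z)>z$, $T_+(z)<z$, and $T(k_-)<T(k_+)$. For every small $\epsilon>0$, there is a continuous function $\varrho_\epsilon(\mu)$ with the following properties.*

1. *Every orbit from $R$ that does not converge to $p$ has asymptotic proportion $\varrho_\epsilon(\mu)$ of SAOs. After a transient, its signature repeats the Christoffel word of $\varrho_\epsilon(\mu)$ if that number is rational, and is Sturmian otherwise.*
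2. *Every rational strictly between $\varrho_\epsilon(\mu_1)$ and $\varrho_\epsilon(\mu_2)$ is attained on an open $\mu$-interval. On that interval, there is a periodic MMO whose basin has non-empty interior.*

*As $\epsilon\to0$, the function $\varrho_\epsilon$ converges uniformly to the rotation number of $T$.*

A compact invariant set is *singular-hyperbolic* [23] if its equilibria are hyperbolic and it has a dominated splitting $E^s\oplus E^{cu}$, where the line $E^s$ is uniformly contracted and area in the plane $E^{cu}$ is uniformly expanded. For attracting sets, this property is $C^1$-open and excludes stable periodic orbits.

**Theorem 3.3 (Robust chaos).** *In addition to Assumptions 1–6, suppose that $\inf T'>1$. Then the following hold for every small $\epsilon>0$.*

1. *All orbits from $R$ converge to a singular-hyperbolic attracting set $\Lambda_\epsilon$. In particular, no $C^1$-close vector field has a stable periodic orbit near $\Lambda_\epsilon$.*
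2. *The set $\Lambda_\epsilon$ carries a unique physical measure $m_\epsilon$. It is an SRB measure with a positive Lyapunov exponent, its support contains $p$, and it describes the time averages of Lebesgue almost every orbit in the basin of $\Lambda_\epsilon$.*
3. *Suppose that the $T$-orbit of at least one of the points $T_\pm(0)$ avoids $0$. As $\epsilon\to0$, the measure $\nu_\epsilon$ induced by $m_\epsilon$ on $R$ converges weakly to the unique absolutely continuous invariant probability $\nu_0$ of $T$. The frequency of each finite word of LAOs and SAOs, and the Lyapunov exponent per return, converge to those of $(T,\nu_0)$.*

*For the family (2.4), item 3 also holds with $M$ in place of $T$, provided $\delta\to0$ and $\epsilon\to0$ sufficiently fast in terms of $\delta$.*

Monotonicity of the exit functions cannot be dropped.

**Theorem 3.4 (Periodic windows).** *Under Assumptions 1–4, suppose that $\inf T'>1$ and $\partial_\mu T>0$. Let $K$ be one of the exit functions. Suppose that $K'$ has a simple zero $s_*(\mu)>0$, depending smoothly on $\mu$, at which $\partial_\mu K\ge0$. Then, for every open $\mu$-interval and all sufficiently small $\epsilon>0$, system (2.1) has a stable periodic MMO for a non-empty open set of parameters in that interval.*

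**Remark 1.** The equilibrium cannot be dropped either. If $\Pi$ is a smooth embedding of all of $R$ into its interior, then the attracting set is not singular-hyperbolic. Otherwise it would be uniformly hyperbolic, and its stable bundle would extend to a continuous invariant line field on $R$. That field is orientable, so every fixed point of $\Pi^2$ would be a saddle with positive multipliers, of index $-1$. However, the indices add up to $1$.

**Theorem 3.5 (Realisation).** *Let $M$ be a PAM with positive slopes. Suppose that, for $\mu\in[\mu_1,\mu_2]$, both closed branches of $M_\mu=M+\mu$ map into the interior of $I$. For every $\eta>0$, there is a polynomial family of the form (2.4), associated with $M_\mu$, that satisfies Assumptions 1–6 and $|k_\pm-T_\pm(0)|<\eta$ for all small $\delta>0$.*

*There is a second such family, also associated with $M_\mu$, that satisfies Assumptions 1–4, has $\partial_\mu T>0$, and has a turning point $s_*(\mu)$ as in Theorem 3.4.*

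## 4. Estimates for the return map

### 4.1. Regular passages

We call a singular orbit *regular* if it consists of finitely many fast segments and at least one slow segment, subject to the following conditions. Each fast segment but the last ends on an attracting sheet. Each slow segment lies on an attracting sheet and ends at a fold point with $f_ug\ne0$. The orbit ends on a section transverse to the fast flow. It starts either on such a section, or on a section that is made of fast fibres and is transverse to the reduced flow. Nearby singular orbits define a transition map $\Psi_0$.

**Lemma 4.1.** *Near the initial point of a regular orbit, the transition map $\Psi_\epsilon$ converges to $\Psi_0$ in $C^1$. Moreover, $\epsilon\log|\det D\Psi_\epsilon|$ converges uniformly to the negative number $\int f_x\,dt$, taken over the slow segments.*

*Proof.* Uniform convergence is classical. For the convergence of derivatives, see [12, 27]; we include a direct argument. Along fast segments and attracting sheets, $C^1$-convergence follows from regular perturbation theory and Fenichel's normal form [9, 17]. It remains to cross a $\rho$-neighbourhood of a fold point.

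Orbits enter it with $f$ of the same sign as $f_ug$. That sign is preserved, since $\dot f=f_ug$ wherever $f=0$. Hence $x$ is monotone, and the variation $\upsilon$ of $u$ at fixed $x$ satisfies
$$\dot\upsilon=g_u\upsilon-g\,\frac{f_u\upsilon}{f}.$$
The quantities $\psi=f_u\upsilon$ and $w=\det(g,\upsilon)$ are coordinates for $\upsilon$, and
$$
\dot\psi=-\frac{f_ug}{f}\,\psi+O(1+|\dot x|)|\upsilon|,\qquad \dot w=O(1+|\dot x|)|\upsilon|.
$$
The singular term is a damping term, and $\int(1+|\dot x|)\,dt=O(\rho)$. On entry, $\psi\to0$ as $\epsilon\to0$, because the limiting variation is tangent to $\mathcal S$. The limit of $w$ on entry converges as $\rho\to0$, since the reduced divergence is integrable up to the fold. On exit, therefore, $\psi=O(\rho)$, and $w$ has changed by $O(\rho)$. For $\Psi_0$, one has $\psi=0$ and $w$ is unchanged across the jump. Letting $\epsilon\to0$ and then $\rho\to0$ proves the first claim.

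By Liouville's formula, $|\det D\Psi_\epsilon|$ equals $\exp\int(f_x/\epsilon+\operatorname{tr}g_u)\,dt$ times a ratio of fluxes of size between $c\epsilon$ and $C/\epsilon$. This gives the second claim. ∎

### 4.2. Passage near the canard

Let $\mathcal C=\{|dy|\le\kappa\,dz\}$, and write $\Pi=(\Pi_1,\Pi_2)$. We extend $T_\pm$ and $T_\pm'$ across $0$ by their values at $0$. Below, the sign $\pm$ refers to points of $R_\pm$.

**Proposition 4.2.** *Let Assumptions 1–6 hold, and let $\eta>0$. There are $\kappa,r,r_0,c>0$, with $\kappa$, $r$, and $r_0/\kappa$ less than $\eta$, such that the following hold for small $\epsilon$.*

(a) *Item 1 of Theorem 3.1 holds, with $|\gamma|<r$ and $|\gamma'|<1/\kappa$. The map $\Pi$ is smooth on $R_\pm$, and $\Pi_1\to0$ uniformly. It extends continuously from $R_\pm$ to $\Gamma$ by a constant $v_\pm\in W^u(p)$, and $v_\pm\to(0,k_\pm)$.*

(b) *For $0\ne\upsilon\in\mathcal C$, put $\upsilon'=D\Pi\,\upsilon$ and $J=dz(\upsilon')/dz(\upsilon)$. Then*
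$$
|dy(\upsilon')|\le\tfrac\kappa2\,dz(\upsilon'),\qquad J\ge T_\pm'(z)-\eta,\qquad|\det D\Pi|\le e^{-c/\epsilon}J.\tag{4.1}
$$

(c) *There is a set $\mathcal H\subset\{|z|<r\}$ on which $J\ge e^{c/\epsilon}$ and $\Pi_2$ is within $\eta$ of the range of $K_\pm$. Outside $\mathcal H$, we have $|\Pi_2-T_\pm(z)|\le\eta$.*

*Proof.* We choose small numbers $\kappa,\rho,\sigma,b_*,r,r_0$ in this order, each small in terms of its predecessors. Constants $c,C>0$ may depend on them, but not on $\epsilon$.

The quantity
$$\mathcal D(\Psi,\upsilon)=|\det D\Psi|\,\frac{|\upsilon|}{|D\Psi\,\upsilon|}$$
is multiplicative under composition. Every return will end with a regular passage that shrinks the relevant vector by at most a constant factor. By Lemma 4.1, the last inequality in (4.1) thus follows once $\mathcal D\le C$ for the preceding part of the orbit.

*Step 1: regular returns.* For $|z|\ge r$, the whole return is regular. By Lemma 4.1 and (2.2),
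$$dy(\upsilon')=o(1)|\upsilon|,\qquad dz(\upsilon')=\chi\det(g,\upsilon)+o(1)|\upsilon|,$$
where $\chi$ and $g$ are evaluated at the landing point. This gives all claims for these orbits. From now on, $|z|\le r$.

*Step 2: a cooperative system.* Near $q$, the function $\theta=y+2\kappa z$ increases along orbits, as $g_1(q)>0$. We use it as the independent variable and obtain
$$
\epsilon x'=\hat f(x,z,\theta)=f/\dot\theta,\qquad z'=\hat g(x,z,\theta)=g_2/\dot\theta .
$$
At $q$,
$$\hat f_z=\frac{-\phi_2'(0)-2\kappa}{\dot\theta}>0,\qquad \hat g_x=\frac{\det(g,g_x)}{\dot\theta^2}>0 .$$
We follow orbits in the box $|x-x_2(0)|\le\rho$, $\theta\le\sigma$. There, $|u|=O(\sigma)$ along the orbits, and both inequalities persist. Since $\sigma\ll\rho^2$, we have $f<0$ on both lateral faces.

Orbits reach the right face along the fast flow, which changes $u$ and $\upsilon$ by $O(\epsilon)$. The variation $(\xi,\zeta)$ of $(x,z)$ at fixed $\theta$ then solves
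$$
\epsilon\xi'=\hat f_x\xi+\hat f_z\zeta,\qquad\zeta'=\hat g_x\xi+\hat g_z\zeta,\tag{4.2}
$$
with initial data
$$\xi_{\rm in}=|x'|\,d\theta(\upsilon),\qquad\zeta_{\rm in}=dz(\upsilon)-\hat g\,d\theta(\upsilon).$$
Both are positive, because $\frac\kappa2dz\le d\theta\le4\kappa\,dz$ on $\upsilon$. The off-diagonal coefficients in (4.2) are positive, so $\xi$ and $\zeta$ remain positive. Consequently,
$$
\zeta\ge\big(1-O(\kappa+\sigma)\big)dz(\upsilon),\qquad\xi\ge\xi_{\rm in}\exp\int\hat f_x/\epsilon\,d\theta .\tag{4.3}
$$
By Liouville's formula and the second inequality, the Jacobian from the right face to any later level of $\theta$ is at most
$$
C\,|x'_{\rm in}|\,\xi/\xi_{\rm in}\le C\xi/|\upsilon|.\tag{4.4}
$$
Hence $\mathcal D\le C$ for that transition.

By Assumption 2, $y-\phi_2(z)$ increases at a rate bounded below. For $\theta\ge\sigma/4$, the sheets $\mathcal S_{r_1}$ and $\mathcal S_{a_2}$ above the orbit are therefore separated by a distance of order $\sqrt\sigma$. Let $x=X_r(u,\epsilon)$ be a repelling slow manifold, put $b=x-X_r$, and call $\{|b|\le b_*\}$ the *tube*. The flow crosses its lateral boundary outwards. Considering the position at $\theta=\sigma/2$, we find three cases:

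- **(L)** The orbit has already left through the left face, or it lies to the left of the tube and leaves through that face in time $O(\epsilon)$.
- **(R)** It lies to the right of the tube. It is then $O(\epsilon)$-close to $\mathcal S_{a_2}$ for $3\sigma/4\le\theta\le\sigma$.
- **(C)** It lies in the tube, and has done so since $\theta=\sigma/4$.

We let $\mathcal H$ be the set of initial points of type (C).

*Step 3: cases (L) and (R).* Put $e=(-2\kappa,1)$. In case (L), the variation on the left face is
$$\upsilon_{\rm out}=\zeta e+\frac{\xi}{|\dot x|}\,g .$$
By (4.4), $\mathcal D\le C$ up to that face. The rest of the return is regular, and lands at a point $a$ close to $a_-(0)$. Both terms of $\upsilon_{\rm out}$ contribute positively to (2.2). Indeed,
$$\chi(a)\det(g(a),e)=T_-'(0)+O(\kappa+\rho).$$
Also, $g$ at the exit point is close to a positive multiple of $\tau(0)$, so Assumption 6 applies to the second term. Hence $d\mathcal Z(\upsilon_{\rm out})\ge c|\upsilon_{\rm out}|$, which absorbs the errors in Lemma 4.1. Together with (4.3), this proves (4.1) and (c).

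In case (R), the ratio $P=\xi/\zeta>0$ satisfies
$$P'=(\hat f_x/\epsilon-\hat g_z)P+\hat f_z/\epsilon-\hat g_xP^2 .$$
For $\theta\ge3\sigma/4$, we have $\hat f_x\le-c$. As long as $P$ exceeds a suitable constant, it follows that $(1/P)'\ge c+c/(\epsilon P)$. Thus $P\le C$ at $\theta=\sigma$. From that level on, the return is regular. Its singular limit sends $(\xi,\zeta)$ to
$$\chi\det(g,e)\,\zeta=\big(T_+'(0)+O(\kappa+\rho)\big)\zeta .$$
Since $\xi\le C\zeta$, the errors are again absorbed, and (4.1) and (c) follow.

*Step 4: case (C).* For small $\sigma$, the reduced orbits on $\mathcal S_{r_1}$ issuing from the box stay close to the canard and converge to $p$. Their directions are uniformly close to $\tau$. This follows from continuity on bounded time intervals, and from the invariance of a narrow cone around the weak direction near $p$. The two inequalities in Assumption 6 hold along these orbits as well. For the second, we use $\det(g,g_x)>0$ in a fixed neighbourhood of $q$, and continuity elsewhere. On $\theta\ge\sigma/4$, both hold with a uniform margin.

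We extend the tube along the closure of these orbits and straighten its unstable fibres [9, 17]. In coordinates $(b,\tilde u)$, with $\tilde u=u+O(\epsilon)$ in $C^2$, the system becomes
$$
\epsilon\dot b=\ell(b,\tilde u,\epsilon)\,b,\qquad\dot{\tilde u}=\tilde g(\tilde u,\epsilon).\tag{4.5}
$$
Here $\ell\ge c$, and $\tilde g$ is $C^2$-close to the reduced field. The statements about directions thus apply to $\tilde g$. Its flow $\varphi_t$ converges to a hyperbolic sink, so that $\|D\varphi_t\|\le C$ and $|\tilde g(\tilde u(t))|\ge ce^{-Ct}$.

Start the clock at $\theta=\sigma/4$, with initial data $(b_0,\tilde u_0)$ and variation $v=(\xi,\zeta)$. At fixed $\theta$, we have $\partial_zX_r=-\hat f_z/\hat f_x+O(\epsilon)<0$. Hence
$$
db_0=\xi-\partial_zX_r\,\zeta\ge c|v|.\tag{4.6}
$$
Let $t_*\in[c,\infty]$ be the exit time from the tube, and put $N(t)=\exp\int_0^t\ell/\epsilon$. Then $b=b_0N$ and $|b_0|\le b_*e^{-ct_*/\epsilon}$. Variation of constants gives, for $t\le t_*$,
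$$
db(t)=N(t)\Big(\alpha(t)\,db_0+O\big(|b_0|t/\epsilon\big)|d\tilde u_0|\Big),\qquad|d\tilde u(t)|\le C|d\tilde u_0|.\tag{4.7}
$$
The factor $\alpha=\exp\int\ell_bb/\epsilon$ lies between two positive constants, since $\int|b|\,dt=O(\epsilon)$.

If $b_0=0$, the orbit converges to $p$. Otherwise, the variations of the exit time and of the exit point are
$$
dt_*=-\frac{\epsilon\,db(t_*)}{\ell\,b_0N(t_*)},\qquad\upsilon_{\rm out}=D\varphi_{t_*}d\tilde u_0+\tilde g(\tilde u(t_*))\,dt_*.
$$
By (4.6) and (4.7), $dt_*$ has the sign of $-b_0$, and $|dt_*|\ge c\epsilon e^{ct_*/\epsilon}|v|$. The second term of $\upsilon_{\rm out}$ therefore dominates, uniformly in $t_*$. It follows that $|\upsilon_{\rm out}|\ge e^{c/\epsilon}|v|$, after decreasing $c$. The direction of $\upsilon_{\rm out}$ is asymptotic to that of $\tilde g$ for exits to the left, and to that of $-\tilde g$ for exits to the right.

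In both cases, Assumption 6 yields $d\mathcal Z(\upsilon_{\rm out})\ge c|\upsilon_{\rm out}|$. The remaining passage is regular, which proves (c) and the first two inequalities in (4.1).

For the third, take a unit vector $v^*$ in the kernel of $dt_*$. By (4.7), it is almost tangent to $\{b=0\}$. Its angle with $v$ is therefore bounded below, by (4.6). Its image is $D\varphi_{t_*}d\tilde u_0(v^*)$, which is bounded. Evaluating the Jacobian on $v$ and $v^*$ gives $\mathcal D\le C$.

*Step 5: the separatrix.* The set $\Gamma$ consists of the points of type (C) with $b_0=0$. Its complement is the disjoint union of two open sets, corresponding to LAOs and to SAOs. Near $\Gamma$, these are $\{b_0<0\}$ and $\{b_0>0\}$.

Each segment $y=\text{const}$ in $R$ starts in the first set and ends in the second. By (4.6), every crossing of $\Gamma$ is transverse and leads from the first to the second. There is thus exactly one crossing, and $\Gamma$ is a smooth graph. As $db_0>0$ on $\mathcal C\setminus\{0\}$, we have $|\gamma'|<1/\kappa$.

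Finally, as $b_0\to0^\pm$, we have $t_*\to\infty$, and the exit point tends to a point of $W^u(p)$. Lemma 4.1 now gives the remaining claims in (a). ∎

## 5. Proof of main results

### 5.1. Proof of Theorem 3.1

We use a graph transform, as is usual for geometric Lorenz maps [1]. Take $\eta$ so small that $\lambda:=\inf T'-\eta>0$. We apply Proposition 4.2 on a slightly larger interval, so that the graphs below never reach the lateral sides of the larger rectangle.

Call a curve *horizontal* if it is tangent to $\pm\mathcal C$. A *vertical graph* is a graph over $|y|\le r_0$ with Lipschitz constant at most $1/\kappa$. By (4.1), the image of a horizontal curve in $R_\pm$ meets a vertical graph at most once. Moreover, if $D\Pi\,\upsilon$ is tangent to a vertical graph, then
$$
|D\Pi\,\upsilon|\le\vartheta|\upsilon|,\qquad\vartheta=Ce^{-c/\epsilon}.\tag{5.1}
$$
To see this, evaluate $\det D\Pi$ on $\upsilon$ and $\partial_z$, whose images make an angle that is bounded below.

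Let $u\in R_\pm$, and let $V$ be a smooth vertical graph through $\Pi(u)$. By (4.1), the preimage of $V$ in $R_\pm$ is a smooth curve that is nowhere horizontal and meets each segment $y=\text{const}$ at most once. It cannot accumulate on $\Gamma$. Otherwise $v_\pm\in V$, and the image of the segment from $u$ to $\Gamma$ would meet $V$ twice. The preimage is therefore a vertical graph through $u$.

If the orbit of $u$ reaches $\Gamma$, let $V(u)$ be the corresponding iterated preimage of $\Gamma$. If not, let $V_n(u)$ be the $n$-fold preimage of the line $z=\text{const}$ through $\Pi^n(u)$. For $n'>n$, consider a segment $y=\text{const}$ joining $V_n(u)$ to $V_{n'}(u)$. Its endpoints share their first $n$ symbols. A horizontal curve meets $\Gamma$ at most once, so the segment is not cut during these $n$ iterations. Its $z$-extent is multiplied by at least $\lambda^n$, and is then at most $C\vartheta^n$, by (5.1). Hence
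$$
\operatorname{dist}\big(V_n(u),V_{n'}(u)\big)\le C(\vartheta/\lambda)^n.\tag{5.2}
$$

The graphs thus converge to a vertical graph $V(u)$. It is mapped into $V(\Pi u)$ and contracted by $\vartheta$. It avoids $\Gamma$, by the argument used above, so all its points have the same itinerary. The proof of (5.2) also shows that two leaves $V(u)$ which meet must coincide.

Let $\pi(u)$ be the $z$-coordinate of $V(u)$ at $y=0$. The leaves are disjoint, uniformly Lipschitz, and fill $R$. Hence $\pi$ is continuous, and strictly increasing along curves of slope less than $\kappa$. The map $T_\epsilon(z)=\pi(\Pi(0,z))$ has the properties in item 2. Item 3 follows from Proposition 4.2 and the bound $|\pi(y,z)-z|\le|y|/\kappa$. ∎

We record that $\pi$ depends continuously on $\mu$. This follows from (5.2) at points whose orbits avoid $\Gamma$. These are dense in each segment $y=\text{const}$, and monotonicity gives the general case.

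### 5.2. Proof of Theorem 3.2

Write $k_\pm^\epsilon=\pi(v_\pm)$. The hypotheses and Assumption 6 give $k_+<0<k_-$. By Proposition 4.2(c), $T_\epsilon(z)-z$ is positive to the left of $z_\epsilon$, negative to its right, and bounded away from zero. Every orbit that avoids $z_\epsilon$ therefore enters $(k_+^\epsilon,k_-^\epsilon)$.

By Theorem 3.1, $T_\epsilon(k_-^\epsilon)<T_\epsilon(k_+^\epsilon)$. Identifying the endpoints, we obtain an injective circle map of degree one. Its lift $\mathcal T$, normalised to period one, is strictly increasing and has one upward jump per period. An orbit of $\mathcal T$ passes to the next period exactly at each SAO.

We use the following classical facts on such maps [11, 18, 25]. There is a single rotation number $\varrho$. The number of passages in any $n$ steps differs from $n\varrho$ by at most two. Itineraries eventually repeat the Christoffel word if $\varrho$ is rational, and are Sturmian otherwise. This proves item 1.

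An orbit segment of length $n$ that avoids the discontinuity keeps its itinerary under small changes of $\mu$. The rotation number then changes by at most $4/n$, so $\varrho_\epsilon$ is continuous. The same argument applies to an orbit segment of $T$ in $(k_+,k_-)$, and proves uniform convergence as $\epsilon\to0$.

For item 2, let $s/n$ be the given rational, and put $\Theta_\mu=\mathcal T_\mu^n-\mathrm{id}-s$. This periodic function has finitely many jumps per period. There is at least one, and all are upward, so $\Theta_\mu\not\equiv0$. If it is positive, or negative, at some point, then it has that sign on an interval. Such an interval contains a point at which $\Theta_\mu$ depends continuously on $\mu$.

The set of parameters for which $\Theta_\mu$ takes a positive value is therefore open, as is the set for which it takes a negative value. These two sets are non-empty and cover $[\mu_1,\mu_2]$, so they intersect. On their intersection, $\Theta_\mu$ passes from positive to negative values within an interval of continuity. Its first zero along this passage is a periodic point that attracts an interval on its left. By Theorem 3.1, it yields the required MMO. ∎

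### 5.3. Proof of Theorem 3.3

Choose $\eta$ so that $\lambda>1$. Denote the vector field by $X$ and its flow by $\Phi_t$.

*Singular hyperbolicity.* Let $Q$ be the union of $p$, $W^u(p)$, and all forward orbits from $R$. By Proposition 4.2(a), $Q$ is compact and forward invariant. An orbit that starts near $Q$ stays near it, and either enters the interior of $R$ or converges to $p$. Hence $\Lambda_\epsilon=\bigcap_{t\ge0}\Phi_t(Q)$ is an attracting set.

Consider the planes over $R$ spanned by $X$ and a vector of $\mathcal C$. Let $\mathcal K$ be the closure of their forward orbits in the Grassmann bundle. Its maximal invariant subset $\mathcal K_\infty$ is compact and projects onto $\Lambda_\epsilon$. By (4.1), the planes of $\mathcal K$ over $R$ are still of the above form.

The fibre of $\mathcal K$ over $p$ is the single plane spanned by the unstable and the weak stable eigenvectors. Indeed, in the tube, a plane is spanned by $(\dot b,\tilde g)$ and $(db,d\tilde u)$. By (4.6) and (4.7),
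$$|d\tilde u|/db\le Ce^{-ct/\epsilon},$$
whereas $|\dot b|\le C/\epsilon$ and $|\tilde g|\ge ce^{-Ct}$. As $t\to\infty$, the plane thus approaches the span of $\partial_b$ and $\tilde g/|\tilde g|$, which proves the claim.

Over $\mathcal K_\infty$, we have the tautological invariant plane bundle $E$. We compute the Lyapunov exponents of each ergodic measure on $\mathcal K_\infty$.

- For the measure over $p$, the exponents on $E$ are a positive number of order $1/\epsilon$ and the weak eigenvalue. The exponent on $\mathbb R^3/E$ is the strong stable eigenvalue.
- For any other measure, almost every orbit is recurrent and crosses $R$ with a positive frequency $n_0$. By (4.1), the exponents on $E$ are $0$ and a number that is at least $n_0\log\lambda$. The exponent on $\mathbb R^3/E$ is at most $-n_0c/\epsilon$.

In both cases, the exponent on $\mathbb R^3/E$ is negative and smaller than both exponents on $E$, whose sum is positive.

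A continuous subadditive cocycle over a compact system, with negative growth rate for every ergodic measure, has uniformly negative growth [26]. Hence $\mathbb R^3/E$ is uniformly contracted and is dominated by $E$, and area in $E$ is uniformly expanded. By domination, the series that solves for an invariant complement $E^s$ of $E$ converges. A dominated splitting of given dimensions along an orbit is unique, so $E^s\oplus E$ depends only on the base point. This proves item 1.

*The physical measure.* A singular-hyperbolic attracting set of a smooth flow carries finitely many ergodic physical measures. They are SRB measures, and their basins cover almost all of its basin [2, Theorem A]; see also [4]. The holonomy of its stable foliation is absolutely continuous [3].

For each of these measures, there is a horizontal unstable arc in $R$ that lies in its support and almost all of whose points lie in its basin. The arc grows by a factor $\lambda$ at each return until it crosses $\Gamma$. In particular, the support contains $p$.

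Two such arcs that cross $\Gamma$ also cross all nearby leaves $V(u)$. These leaves are the traces on $R$ of the stable foliation, since points with the same itinerary now lie on the same leaf. By absolute continuity, the two basins intersect, so the measures coincide. This proves item 2.

*The limit $\epsilon\to0$.* We use semicontinuity of entropy, a device also used for statistical stability in [2]. We recall the following facts on piecewise $C^{1+\alpha}$ expanding interval maps whose derivative has bounded variation. Absolutely continuous invariant probabilities exist, and have densities of bounded variation [16]. Every ergodic measure $\nu$ satisfies
$$\operatorname{ent}(\nu)\le\int\log T'\,d\nu$$
by [15], with equality only if it is absolutely continuous [20].

The measure $\nu_0$ is unique. Indeed, any ergodic density is positive on an interval. Some iterate of that interval contains $0$ in its interior, so any two such densities overlap.

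A bi-infinite itinerary determines at most one point of $R$. Thus $\nu_\epsilon$ has the entropy of its symbolic process. The entropy formula for SRB measures [21] and Abramov's formula give
$$
\int\log J\,d\nu_\epsilon=\operatorname{ent}(\nu_\epsilon)\le\log2,\tag{5.3}
$$
where $J$ is taken along the unstable direction. The set $\Lambda_\epsilon$ and its splitting do not depend on $\eta$, so we may apply Proposition 4.2 with arbitrarily small $\eta$. Since $J>1$, part (c) and (5.3) imply $\nu_\epsilon(\mathcal H)\to0$.

Consider the law under $\nu_\epsilon$ of the sequence $(z_n,i_n)_{n\ge0}$ of $z$-coordinates and symbols $i_n=\pm$. Let $\hat\nu$ be a weak limit of these laws. By (c), $\hat\nu$-almost surely,
$$i_nz_n\ge0,\qquad z_{n+1}=T_{i_n}(z_n).$$
Entropy is upper semicontinuous on the two-symbol shift. Along the subsequence, (4.1) and (5.3) therefore yield
$$
\operatorname{ent}(\hat\nu)\ge\limsup\operatorname{ent}(\nu_\epsilon)\ge\liminf\operatorname{ent}(\nu_\epsilon)\ge\int\log T_{i_0}'(z_0)\,d\hat\nu .\tag{5.4}
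$$

An ergodic component of $\hat\nu$ that charges $\{z_0=0\}$ visits that set infinitely often. By hypothesis, at most one choice of symbol at $0$ allows a return. Such a component is therefore periodic, and its entropy is strictly less than its exponent. Every other component is an ergodic measure of $T$.

Integrating the entropy inequality over the components, we see that (5.4) forces equality for almost all of them. Hence $\hat\nu$ is the law given by $\nu_0$, and equality holds throughout (5.4). This proves item 3.

The last argument uses only parts (b) and (c) of Proposition 4.2, with errors tending to zero. As $T\to M$ in $C^1$ when $\delta\to0$, it applies equally to the joint limit in the final assertion. ∎

**Remark 2.** The condition in item 3 cannot simply be omitted from this argument. If both $T_\pm(0)$ return to $0$, the two loops can be concatenated freely and carry entropy. This is the mechanism behind Keller's examples of statistical instability [19].

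### 5.4. Proof of Theorem 3.4

We match a forward passage with a backward one, as is customary for planar canard cycles [8].

Put $z_n(\mu)=T_\mu^n\big(K_\mu(s_*(\mu))\big)$. On a parameter interval on which $z_0,\dots,z_{n-1}$ do not vanish, the hypotheses give $z_n'\ge c\lambda^{n}$ for $n\ge1$, with $\lambda=\inf T'>1$. All $z_n$ lie in $I$, so some $z_n$ must vanish. We can repeat the argument on a subinterval beside that zero. Every interval thus contains a parameter $\mu_0$ at which $z_n$ has a simple zero, with $n$ arbitrarily large and $z_j(\mu_0)\ne0$ for $j<n$.

Let $\Sigma$ be a small section parallel to $\mathcal S_{r_1}$ near $a_0(s_*)$, on the side corresponding to $K$. We use coordinates $(s,\beta)$ for the point whose $u$-coordinate is reached in time $s$ by the reduced orbit on $\mathcal S_{r_1}$ that leaves $L_2$ at $z=\beta$.

Let $A_\epsilon:\Sigma\to\Delta$ be the forward transition through $n+1$ oscillations, and let $B_\epsilon:\Sigma\to\Delta$ be the backward transition. Both are regular passages, since in reversed time $\mathcal S_{r_1}$ is attracting and $L_2$ consists of jump points. By Lemma 4.1, they converge in $C^1$ to
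$$
A_0=\big(0,a(s,\beta,\mu)\big),\qquad B_0=\big(\phi_2(\beta),\beta\big),
$$
where $a(s,0,\mu)=T_\mu^n(K_\mu(s))$.

Consider the two components of $A_\epsilon-B_\epsilon$, together with $\operatorname{tr}(\operatorname{adj}(DB_\epsilon)\,DA_\epsilon)$. These three continuous functions converge uniformly to
$$-\phi_2(\beta),\qquad a-\beta,\qquad-\phi_2'(\beta)\,a_s .$$
Choose a small range for $\mu-\mu_0$, then a smaller one for $s-s_*(\mu)$, and then a still smaller one for $\beta$. On the resulting box, the three limits have opposite signs on opposite faces in $\beta$, $\mu$, and $s$, respectively. By the Poincaré–Miranda theorem, the three functions have a common zero for all small $\epsilon$.

That zero is a periodic orbit whose return derivative $DB_\epsilon^{-1}DA_\epsilon$ has trace zero. Each oscillation contains a passage along $\mathcal S_{a_3}$. Lemma 4.1 therefore bounds the determinant in modulus by $\exp((C-cn)/\epsilon)$, with $c$ and $C$ independent of $n$. For large $n$, both multipliers lie inside the unit circle. The orbit is thus stable, and persists on an open set of parameters. ∎

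### 5.5. Proof of Theorem 3.5

Take
$$
F=F_0(x)+zx,\qquad F_0=(x^2-1)^2\big(x+\tfrac{19}8\big),\qquad g_1=\big(x+\tfrac74\big)\big(x+\tfrac32\big)\big(\tfrac12-x\big),
$$
and let $G$ and $H$ depend on $x$ and $\mu$ only. We have
$$F_0'=(x^2-1)(x+2)\big(5x-\tfrac12\big).$$
The folds lie at $x=-2,-1,\frac1{10},1$. Their heights are $\frac{27}8$, $0$, a number between $2.4$ and $2.5$, and $0$. The $z$-derivative of $\phi_4-\phi_2$ at $0$ equals $2$. Together with the signs of $g_1$, this gives Assumptions 1–3 for small $\delta$. By openness, it suffices to verify the remaining conditions for the limiting reduced flow,
$$F_0'(x)\,\dot x=g_1(x),\qquad\dot Z=G+ZH .$$

On $\mathcal S_{r_1}$, the $x$-equation carries $x=-1$ to the equilibrium $x_*=-\frac32$. That equilibrium has eigenvalue $-\frac1{10}$ and height $\frac{175}{128}<\frac32$. Choose a smooth function $H$ supported in $(-2,-1)$, with $H(x_*)=-1$. For small $\eta'>0$, put
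$$
Z_c(x)=\eta'\int_{-1}^x(t+1)F_0'(t)\,dt,\qquad G=\eta'(x+1)g_1-Z_cH .
$$
The curve $Z=Z_c(x)$ is invariant, and contains the canard. The canard thus ends at a node with eigenvalues $-\frac1{10}$ and $-1$, along the weak direction.

Both along the canard and on the attracting sheets, the slope of the reduced flow is $dZ/dy=\eta'(x+1)$. This is strictly increasing in $x$, and $a_-$, $a_0$, $a_+$ are ordered from left to right. Assumption 6 follows.

Next, choose one $x$-interval on $\mathcal S_{a_1}$ and one on $\mathcal S_{a_2}$, both at heights in $(\frac32,2)$. Changing $G$ and $H$ there does not affect the conditions just verified. The slopes of the associated PAM are $\exp\int H\,dt$, taken along the two singular cycles. For given $H$, its constant terms are linear in $G$. Each cycle meets exactly one of the two intervals. By adding bump functions, first to $H$ and then to $G$, we can thus make the PAM equal to $M$. Adding $\mu G_1$ to $G$, with suitable bumps $G_1$ in the same intervals, makes it equal to $M_\mu$.

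By (2.3), $|k_\pm-T_\pm(0)|=O(\eta')$, uniformly in $\mu$. For small $\eta'$, all return values lie in the interior of $I$. Assumptions 4 and 5 therefore hold, as does the required bound.

For the second family, we first add to $G$ a bump of size $O(\eta')$ on $\mathcal S_{a_1}$, at heights in $(\frac12,1)$. We choose it so that the difference of the slopes at $a_0(s)$ and $a_-(s)$ has a simple zero, and then adjust the PAM as before. By (2.3), $K_-'$ has a simple zero, and $\partial_\mu T=\partial_\mu K_-=1$.

Finally, we approximate $H$, $G$, and $G_1$ by polynomials on $[-3,2]$, in $C^k$ for large $k$ and in this order. At each stage, the coefficients of the PAM impose two independent linear conditions. These can be restored by an arbitrarily small polynomial correction. All other conditions are open. ∎

## 6. Examples

### 6.1. Contracting maps

The maps studied numerically in [24] have the form
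$$
M_\mu(Z)=\begin{cases}aZ+\mu&\text{for }Z<0,\\ bZ+\mu+l&\text{for }Z>0,\end{cases}
$$
with $0<a,b<1$ and $0<\mu<-l$. They map $I=[l-1,1-l]$ into its interior and move every point towards the discontinuity. Moreover,
$$M_\mu(\mu+l)-M_\mu(\mu)=(1-a)(-l-\mu)+(1-b)\mu>0 .$$
On any compact $\mu$-interval in $(0,-l)$, Theorem 3.2 therefore applies to the first family in Theorem 3.5, for small $\eta$ and $\delta$. The rotation number of $M_\mu$ runs from $0$ to $1$. Given any compact subinterval of $(0,1)$, one fixed value of $\epsilon$ thus realises all Christoffel signatures with proportions in that subinterval, as well as uncountably many aperiodic ones.

### 6.2. An expanding map

Let $M(Z)=\frac32Z-\operatorname{sgn}Z$ on $I=[-\frac32,\frac32]$. The $n$-th iterates of $\pm1$ have denominator exactly $2^n$, and so never vanish. For small $|\mu|$, the first family in Theorem 3.5 has a Lorenz attractor for all small $\delta$ and $\epsilon$. At $\mu=0$, the proportion of SAOs along almost every orbit tends to $\frac12$, by symmetry of $M$. The Lyapunov exponent per return tends to $\log\frac32$. The second family has the same PAM, yet it has stable MMOs in every $\mu$-interval once $\epsilon$ is small enough.

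## 7. Conclusions

For an open class of three-dimensional slow-fast systems, we have shown that the reduction to an interval map is exact for all small $\epsilon$, with no orbits excluded. In that class, both the Stern–Brocot ordering and the robust chaos of discontinuous maps are properties of the differential equation itself. Membership of the class is decided on the repelling sheet, and cannot be read off from the singular map.

Several questions remain. The particular vector field simulated in [24] has no equilibrium on $\mathcal S_{r_1}$, so Theorems 3.1–3.3 do not apply to it. For such systems, we expect that the statistics of an expanding singular map are recovered for most parameters, though not for all. A proof would seem to require a parameter exclusion argument that is uniform in $\epsilon$.

We have also not treated turning points that occur where the canard meets a fold. Finally, the argument of Section 4.2 relies on a cooperative variational equation and on a terminal node. Both can be present when canards are born at a folded saddle, which suggests that Lorenz attractors arise in the same way on S-shaped critical manifolds.
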